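\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tabularx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmsep}{Theorem \ref{thm:separation}}
\newtheorem*{thmcubes}{Theorem \ref{thm:cubes}}
\theoremstyle{definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Open Problem}

\newcommand{\HS}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\comp}[1]{\overline{#1}}
\DeclareMathOperator{\maj}{maj}

\title{Geodesic half-space separation\\ under the triangle condition}
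\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether two sets of vertices of a graph can be separated by complementary geodesically convex sets is $\NP$-complete.
We show that it takes polynomial time in every graph satisfying the triangle condition.
This settles the problem for weakly modular graphs and for meshed graphs, where it was known to be tractable only in special cases.
We further prove that the half-spaces of such a graph on $n$ vertices split into $O(n^2)$ Boolean cubes, computable in time $O(n^4)$.
As a consequence, counting half-spaces and finding one of minimum weight also take polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A set of vertices of a connected graph is \emph{(geodesically) convex} if it contains every shortest path between two of its members.
It is a \emph{half-space} if its complement is convex too.
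Half-spaces are a basic tool of abstract convexity and of metric graph theory \cite{vdV93,BC08}, and they serve as classifiers when learning on graphs \cite{SHW23,TG21}.

The \emph{half-space separation} problem asks, given sets of vertices $A$ and $B$, for a half-space that includes $A$ and avoids $B$.
Seiffarth et al.~\cite{SHW23} prove that it is $\NP$-complete.
So is the mere existence of a non-trivial half-space \cite{ADDS11}.
When shortest paths are replaced by chordless paths, which gives the monophonic convexity, the problem becomes polynomial.
This was shown by Elaroussi, Nourine and Vilmin \cite{ENV24} and, independently, by Chepoi \cite{Che24} and Bressan et al.~\cite{BET24}.
The idea of \cite{ENV24} is to \emph{link} $A$ and $B$ by an edge and then to \emph{saturate} them, after which the remaining constraints bear on pairs of vertices only.

For geodesic convexity, it is thus natural to look for tractable classes of graphs.
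In bipartite graphs and in planar graphs, all half-spaces can be listed in polynomial time \cite{GM17,GMSS16}, and fixed-parameter algorithms are given in \cite{COS26}.
The main classes of metric graph theory, however, contain graphs with exponentially many half-spaces.
Most of these classes consist of \emph{weakly modular} graphs \cite{CCHO20} or, more generally, of \emph{meshed} graphs.
For chordal and Helly graphs, Chepoi \cite{Che24} gives algorithms whose exponent grows with the clique number.
The strongest result so far is due to Nair \cite{Nai26}, who solves the problem in polynomial time for three subclasses of meshed graphs: weakly bridged graphs, pseudo-modular graphs, and basis graphs of matroids.
As far as we know, its complexity has remained open for weakly modular graphs and for meshed graphs.

We settle both cases, under a much weaker hypothesis.
A connected graph satisfies the \emph{triangle condition} if, whenever the two ends of an edge are at the same distance $k$ from a vertex $v$, they have a common neighbor at distance $k-1$ from $v$.
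This is one of the two axioms of weak modularity.
It holds in all meshed graphs (see \cite{Che24}), and hence in the three classes of \cite{Nai26} and in the basis graphs of even $\Delta$-matroids \cite{Che07}.
It also holds, vacuously, in bipartite graphs.

\begin{theorem}\label{thm:separation}
Let $G$ be an $n$-vertex graph satisfying the triangle condition and let $A,B\subseteq V(G)$.
In time $O(n^4)$, one can find a geodesic half-space separating $A$ from $B$ or decide that there is none.
\end{theorem}

Our second result describes all the half-spaces at once.
We call \emph{cube} a family of the form
\[
\Big\{H \sd \bigcup_{i\in S} C_i : S\subseteq\{1,\dots,k\}\Big\},
\]
where $k \geq 0$, the \emph{base} $H$ is a set of vertices, the \emph{directions} $C_1,\dots,C_k$ are pairwise disjoint non-empty sets of vertices, and $\sd$ is the symmetric difference.

\begin{theorem}\label{thm:cubes}
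Let $G$ be an $n$-vertex graph satisfying the triangle condition.
The family of geodesic half-spaces of $G$ is a disjoint union of at most $n^2-n+2$ cubes, whose bases and directions can be computed in time $O(n^4)$.
\end{theorem}

Theorem \ref{thm:cubes} gives polynomial-time algorithms to count half-spaces and to find a half-space making the fewest errors on an arbitrary labeled sample, a task known as empirical risk minimization (Corollary \ref{cor:algorithms}).
A reduction to 2-SAT does not suffice for these tasks, since counting and optimizing over the solutions of a 2-CNF formula are hard.
Bressan et al.~\cite{BCET25} obtain a decomposition theorem and an algorithm for empirical risk minimization in monophonic convexity.
We know of no earlier result of this kind in geodesic convexity, even for chordal graphs.
Finally, we show that both theorems apply to Meyniel graphs, whereas separation is $\NP$-complete on perfect graphs of diameter at most $3$.

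\begin{remark}
We take linkage and saturation from \cite{ENV24}; they are also the first two steps of the method of \cite{Che24}.
The clauses of our formula $\Phi_0$ and Lemma \ref{lem:equidistant} appear in \cite{Nai26}.
So does, for vertices at distance two, the argument that ends the proof of Theorem \ref{thm:formula}.
The proofs of \cite{Nai26} use properties specific to each class, together with the fact that connected locally convex sets of meshed graphs are convex \cite{Che24}.
The triangle condition does not imply this fact, as the $6$-cycle shows.
Our main new ingredients are Lemma \ref{lem:alternative}, for Theorem \ref{thm:separation}, and Lemma \ref{lem:nested}, for Theorem \ref{thm:cubes}.
\end{remark}

\paragraph{Organization of the paper.}
Section \ref{sec:preliminaries} fixes the terminology.
Theorems \ref{thm:separation} and \ref{thm:cubes} are proved in Sections \ref{sec:separation} and \ref{sec:cubes} respectively.
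Section \ref{sec:conclusion} treats Meyniel graphs and perfect graphs, and ends with an open problem.

\section{Preliminaries}
\label{sec:preliminaries}

Let $V$ be a finite set and let $H\subseteq V$.
We put $\comp{H}=V\setminus H$.
We write $H(v)=1$ if $v\in H$ and $H(v)=0$ otherwise.
The \emph{majority} $\maj(H_1,H_2,H_3)$ of three subsets of $V$ consists of the elements that belong to at least two of them.

\paragraph{Graphs.}
Throughout, $G$ is a finite, simple and connected graph with vertex set $V$, and $n=|V|$.
The distance between $u$ and $v$ is $d(u,v)$.
We assume that all distances have been computed, which takes time $O(n^3)$.
The \emph{interval} between $u$ and $v$ is
\[
I(u,v)=\{w\in V : d(u,w)+d(w,v)=d(u,v)\}.
\]
We often use the following fact: if $w$ is adjacent to $u$, then $w\notin I(u,v)$ if and only if $d(u,v)\leq d(w,v)$.
A set $H$ \emph{cuts} an edge $uv$ if $H(u)\neq H(v)$.
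A \emph{hole} is a chordless cycle of length at least $4$.

\paragraph{Geodesic convexity.}
A set $H$ is \emph{convex} if $I(u,v)\subseteq H$ for all $u,v\in H$, and it is a \emph{half-space} if $H$ and $\comp{H}$ are both convex.
A \emph{geodesic triple} is a triple $(u,w,v)$ of distinct vertices with $w\in I(u,v)$.
A set $H$ \emph{violates} this triple if $H(u)=H(v)\neq H(w)$.
The half-spaces are thus the sets that violate no geodesic triple.
We denote by $\HS(A,B)$ the family of half-spaces $H$ that \emph{separate} $A$ from $B$, meaning that $A\subseteq H$ and $B\subseteq\comp{H}$.

\begin{observation}\label{obs:path}
Let $H$ be a half-space and let $P$ be a shortest $uv$-path.
Then $H$ cuts exactly one edge of $P$ if $H(u)\neq H(v)$, and no edge of $P$ otherwise.
\end{observation}

\paragraph{2-CNF formulas.}
The \emph{implication digraph} of a 2-CNF formula $\Phi$ has the literals as vertices, and arcs $\neg\lambda\to\mu$ and $\neg\mu\to\lambda$ for each clause $\lambda\vee\mu$.
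We write $\lambda\Rightarrow\mu$ if it contains a directed path, possibly of length $0$, from $\lambda$ to $\mu$.
This is equivalent to $\neg\mu\Rightarrow\neg\lambda$.
In linear time, one can find a solution of $\Phi$ or decide that there is none \cite{APT79}.
The next lemma is standard.

\begin{lemma}\label{lem:2sat}
Let $\Phi$ be a satisfiable 2-CNF formula.
\begin{enumerate}[(1)]
\item The majority of three solutions is a solution.
\item Two literals $\lambda,\mu$ are simultaneously true in some solution if and only if none of $\lambda\Rightarrow\neg\lambda$, $\mu\Rightarrow\neg\mu$ and $\lambda\Rightarrow\neg\mu$ holds.
\end{enumerate}
In particular, if $\Phi$ has at most $n$ variables and no repeated clause, then the pairs of values that any two variables take in the solutions can all be tabulated in time $O(n^3)$.
\end{lemma}

\begin{proof}
For item (1), each clause has a literal which is true in two of the three solutions.
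In item (2), the condition is clearly necessary.
If it holds, the set $T$ of literals reachable from $\lambda$ or $\mu$ contains no two opposite literals.
Modify any solution by making the literals of $T$ true.
If a literal $\alpha$ of a clause $\alpha\vee\beta$ becomes false, then $\neg\alpha\in T$, and so $\beta\in T$.
Hence the result is a solution.
For the last claim, it suffices to search the digraph from each literal.
\end{proof}

The problem we solve is the following.

\medskip
\noindent
\begin{tabularx}{\textwidth}{@{\hspace{\parindent}}lX}
\multicolumn{2}{@{\hspace{\parindent}}l}{Geodesic half-space separation under the triangle condition}\\
\textbf{Input:} & A graph $G$ satisfying the triangle condition and $A,B\subseteq V$.\\
\textbf{Question:} & Is $\HS(A,B)$ non-empty?
\end{tabularx}
\medskip

\noindent
The answer is immediate unless $A$ and $B$ are non-empty and disjoint.

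\section{Half-space separation}
\label{sec:separation}

This section is devoted to our first theorem.

\begin{thmsep}
Let $G$ be an $n$-vertex graph satisfying the triangle condition and let $A,B\subseteq V(G)$.
In time $O(n^4)$, one can find a geodesic half-space separating $A$ from $B$ or decide that there is none.
\end{thmsep}

Until the end of Section \ref{sec:cubes}, the graph $G$ satisfies the triangle condition.
By Lemma \ref{lem:linkage}, the instance reduces to fewer than $n$ instances in which some edge joins the two sets.
The algorithm handles each of them in two steps:
\begin{enumerate}[(1)]
\item It saturates the two sets.
By Lemma \ref{lem:saturation}, this takes time $O(n^3)$ and preserves the separating half-spaces.
\item It builds and solves a 2-CNF formula $\Phi$.
By Theorem \ref{thm:formula}, this takes time $O(n^3)$, and the solutions of $\Phi$ are exactly the separating half-spaces.
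\end{enumerate}
Theorem \ref{thm:separation} therefore follows from these three statements, which we now prove.

\subsection{Linkage and saturation}

Let $A,B$ be disjoint sets of vertices.
A \emph{link} is an edge $ab$ with $a\in A$ and $b\in B$, and we always name its end in $A$ first.
The pair $(A,B)$ is \emph{linked} if it has a link.
Observation \ref{obs:path} directly gives the linkage step of \cite{ENV24}.

\begin{lemma}\label{lem:linkage}
Let $v_1,\dots,v_k$ be a shortest path among all paths from a vertex of $A$ to a vertex of $B$.
The pairs $(A\cup\{v_i\},B\cup\{v_{i+1}\})$, $1\leq i<k$, are disjoint and linked, and $\HS(A,B)$ is the disjoint union of the families $\HS(A\cup\{v_i\},B\cup\{v_{i+1}\})$.
\end{lemma}

A light form of saturation is enough for our purpose.
We say that a pair $(A,B)$ of disjoint sets is \emph{saturated} if the following rules hold for every geodesic triple $(u,w,v)$:
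\begin{enumerate}
\item[(S1)] if $u,v\in A$ then $w\in A$, and if $u,v\in B$ then $w\in B$;
\item[(S2)] if $u\in B$ and $w\in A$ then $v\in A$, and if $u\in A$ and $w\in B$ then $v\in B$.
\end{enumerate}

\begin{lemma}\label{lem:saturation}
Given disjoint sets $A,B$, one can in time $O(n^3)$ either conclude that $\HS(A,B)=\emptyset$, or find a saturated pair $(A',B')$ with $A\subseteq A'$, $B\subseteq B'$ and $\HS(A',B')=\HS(A,B)$.
\end{lemma}

\begin{proof}
As long as a rule fails, add the missing vertex to $A$ or to $B$ as the rule prescribes.
This preserves $\HS(A,B)$, because half-spaces violate no geodesic triple.
If a vertex ends up in both sets, then $\HS(A,B)=\emptyset$ and we stop.
For each vertex that initially belongs to $A\cup B$ or enters it, we need only scan once the $O(n^2)$ triples containing it.
\end{proof}

\subsection{Admissible sets and forced edges}

From now on, $(A,B)$ is linked and saturated, and $R=\comp{A\cup B}$.
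A \emph{candidate} is a set $H$ with $A\subseteq H\subseteq\comp{B}$.
We regard each $x\in R$ as a Boolean variable, and each candidate $H$ as the assignment $x\mapsto H(x)$.

A candidate is \emph{admissible} if it violates no geodesic triple that meets $A\cup B$.
Every member of $\HS(A,B)$ is admissible.
By (S1) and (S2), no candidate violates a triple having two or more vertices in $A\cup B$.
A triple with exactly one vertex in $A\cup B$ forbids one pair of values for its two other vertices.
Hence the admissible sets are the solutions of the 2-CNF formula $\Phi_0$ which has, for all distinct $x,y\in R$, the clauses
\begin{align*}
\neg x\vee y &\quad\text{if } y\in I(p,x)\text{ for some }p\in A,\\
x\vee\neg y &\quad\text{if } y\in I(q,x)\text{ for some }q\in B,\\
x\vee y &\quad\text{if } I(x,y)\cap A\neq\emptyset,\\
\neg x\vee\neg y &\quad\text{if } I(x,y)\cap B\neq\emptyset.
\end{align*}
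Exchanging $A$ and $B$ replaces the admissible sets by their complements.

It remains to deal with the geodesic triples that lie inside $R$.
We first locate the vertices of $R$ with respect to a link.

\begin{lemma}[see also \cite{Nai26}]\label{lem:equidistant}
Let $pq$ be a link.
\begin{enumerate}[(1)]
\item For every $v\in R$, $d(p,v)=d(q,v)$.
\item If $x,z\in R$ are adjacent and some admissible set cuts $xz$, then
$d(p,x)=d(q,x)=d(p,z)=d(q,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If item (1) fails, then $(q,p,v)$ or $(p,q,v)$ is a geodesic triple, and (S2) gives $v\in A\cup B$, a contradiction.

For item (2), let $H$ be admissible with, say, $x\in H$ and $z\notin H$.
Since $p,x\in H$, we have $z\notin I(p,x)$, that is, $d(p,x)\leq d(p,z)$.
Since $q,z\notin H$, we have $x\notin I(q,z)$, that is, $d(q,z)\leq d(q,x)$.
With item (1), the four distances are equal.
\end{proof}

Let $xz$ be an edge with both ends in $R$.
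We call it \emph{anchored} if there is a link $pq$ such that $\{p,q,x,z\}$ is a clique, and \emph{forced} if every admissible set cuts it.
The next lemma is the only place in this section where the triangle condition is used.

\begin{lemma}\label{lem:alternative}
Let $xz$ be an edge with both ends in $R$.
If some admissible set cuts $xz$, then $xz$ is anchored or forced.
\end{lemma}

\begin{proof}
Let $H$ be admissible with $x\in H$ and $z\notin H$, and suppose that $xz$ is not anchored.
Fix a link $ab$.
By Lemma \ref{lem:equidistant}, the four distances from $a,b$ to $x,z$ have a common value $k$.
We show that no admissible set contains both $x$ and $z$.

The triangle condition for the vertex $b$ and the edge $xz$ gives a common neighbor $q$ of $x$ and $z$ with $d(b,q)=k-1$.
We have $q\in I(b,z)$ and $b,z\notin H$, so $q\notin H$ by admissibility.
As $a,x\in H$, admissibility then gives $q\notin I(a,x)$, so that $d(a,q)\geq k$.
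Since $a$ and $b$ are adjacent, we get $d(a,q)=k$.
In particular $d(a,q)\neq d(b,q)$, so $q\notin R$ by Lemma \ref{lem:equidistant}(1).
Because $q\notin H$, we conclude that $q\in B$.

Both ends of the edge $qz$ are at distance $k$ from $a$.
The triangle condition gives a common neighbor $t$ of $q$ and $z$ with $d(a,t)=k-1$.
Since $t\in I(a,z)$ and $z\notin B$, rule (S2) shows that $t\notin B$.
If $t\in A$, then $tq$ is a link whose ends are adjacent to $z$.
They are then adjacent to $x$ by Lemma \ref{lem:equidistant}(2), and $xz$ is anchored, contrary to our assumption.
Hence $t\in R$, and $d(b,t)=k-1$ by Lemma \ref{lem:equidistant}(1).

It follows that $t\in I(a,z)\cap I(b,z)$.
An admissible set $H'$ gives $z$ the same value as one of $a$ and $b$, and therefore
\begin{equation}\label{eq:tz}
H'(t)=H'(z)\quad\text{for every admissible set }H'.
\end{equation}
In particular $t\notin H$, and so $t\notin I(a,x)$.
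As $d(a,t)=k-1$, the vertex $t$ is neither equal nor adjacent to $x$.
Thus $(x,q,t)$ is a geodesic triple with $q\in B$, and no admissible set contains both $x$ and $t$.
By \eqref{eq:tz}, no admissible set contains both $x$ and $z$.

The same argument with $(B,A,\comp{H},z,x)$ in place of $(A,B,H,x,z)$ shows that no admissible set avoids both $x$ and $z$.
Hence $xz$ is forced.
\end{proof}

\begin{remark}
The second outcome cannot be dispensed with.
Take the octahedron on $p,q,x,z,x',z'$ whose non-edges are $pq$, $xz'$ and $zx'$.
Add an edge $ab$, join $a$ to $p,x',z'$, and join $b$ to $q,x',z'$.
This graph satisfies the triangle condition, and $A=\{a,p\}$, $B=\{b,q\}$ form a saturated pair.
The half-space $\{a,p,x,x'\}$ cuts $xz$.
This edge is not anchored, since $ab$ is the only link.
\end{remark}

\subsection{Reduction to 2-SAT}

Let $\Phi$ be obtained from $\Phi_0$ by adding the two \emph{equality clauses}
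\[
(\neg y\vee z)\wedge(y\vee\neg z)
\]
for every geodesic triple $(x,z,y)$ inside $R$ such that $xz$ is a forced edge.

\begin{theorem}\label{thm:formula}
Let $G$ satisfy the triangle condition and let $(A,B)$ be linked and saturated.
The solutions of $\Phi$ are exactly the members of $\HS(A,B)$.
Moreover, $\Phi$ can be built and solved in time $O(n^3)$.
\end{theorem}

\begin{proof}
Let $H\in\HS(A,B)$.
Then $H$ is admissible, so it satisfies $\Phi_0$ and cuts every forced edge.
If $xz$ is forced and $(x,z,y)$ is a geodesic triple, then $H(y)=H(z)$, for otherwise $H(x)=H(y)\neq H(z)$.
So $H$ satisfies $\Phi$.

Conversely, let $H$ be a solution of $\Phi$.
By symmetry, it is enough to prove that $H$ is convex.
Suppose that some shortest path has both ends in $H$ but leaves $H$.
Let $z$ be its first vertex outside $H$, let $x$ be the predecessor of $z$, and let $y$ be its last vertex.
Then $H$ violates the geodesic triple $(x,z,y)$.
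As $H$ is admissible, we have $x,y,z\in R$.
As $H(y)\neq H(z)$ and $H$ satisfies the equality clauses, $xz$ is not forced.
By Lemma \ref{lem:alternative}, there is a link $pq$ whose ends are adjacent to $x$ and $z$.

Since $p\in A$, $y\in H$ and $z\notin H$, admissibility gives $z\notin I(p,y)$, that is, $d(p,y)\leq d(z,y)$.
Using Lemma \ref{lem:equidistant}(1), we obtain
\[
d(q,y)=d(p,y)\leq d(z,y)=d(x,y)-1.
\]
Hence $q\in I(x,y)$.
So $H$ violates the geodesic triple $(x,q,y)$, which meets $B$.
This contradicts admissibility.

We turn to the running time.
Both formulas have $O(n^2)$ distinct clauses.
One scan of all triples builds $\Phi_0$.
If $\Phi_0$ is unsatisfiable, then so is $\Phi$, and every edge inside $R$ is forced.
Otherwise, Lemma \ref{lem:2sat} identifies the forced edges in time $O(n^3)$.
A second scan of all triples builds $\Phi$, which is then solved in time $O(n^2)$.
\end{proof}

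Together with Lemma \ref{lem:2sat}(1), this has a consequence on which the next section relies.

\begin{corollary}\label{cor:majority}
Let $G$ satisfy the triangle condition and let $(A,B)$ be linked and saturated.
Then $\HS(A,B)$ is closed under majority.
\end{corollary}

\section{Decomposition into cubes}
\label{sec:cubes}

We come to our second theorem.

\begin{thmcubes}
Let $G$ be an $n$-vertex graph satisfying the triangle condition.
The family of geodesic half-spaces of $G$ is a disjoint union of at most $n^2-n+2$ cubes, whose bases and directions can be computed in time $O(n^4)$.
\end{thmcubes}

Order the vertices as $v_1,\dots,v_n$ so that each vertex but $v_1$ has an earlier neighbor.
Classify the half-spaces that contain $v_1$, other than $V$, according to the first vertex they miss.
This partitions them into the families $\HS(\{v_1,\dots,v_{i-1}\},\{v_i\})$, $2\leq i\leq n$, each of which comes from a linked pair.
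By Lemma \ref{lem:saturation} and Theorem \ref{thm:linked-cubes} below, the family of index $i$ splits in time $O(n^3)$ into at most $n-i+1$ cubes.
With the cube $\{V\}$, we get at most $n(n-1)/2+1$ cubes.
The remaining half-spaces are the complements of these, and the complements of the members of a cube form a cube.
This gives Theorem \ref{thm:cubes}.

It remains to prove Theorem \ref{thm:linked-cubes}.
We fix a linked and saturated pair $(A,B)$ such that $\HS=\HS(A,B)$ is non-empty.

\subsection{Cells and independence}

A vertex $v$ is \emph{free} if $H(v)$ takes both values as $H$ ranges over $\HS$.
Free vertices belong to $R$.
For free vertices $u$ and $v$, the pair $(H(u),H(v))$ takes two, three or four values.
We call $u$ and $v$ \emph{equivalent}, \emph{nested} or \emph{independent} accordingly.

Two free vertices $u,v$ are equivalent exactly when the parity of $H(u)+H(v)$ is constant on $\HS$.
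This is an equivalence relation, and we call its classes \emph{cells}.
Whether two vertices are nested or independent depends only on their cells, so we use these words for cells too.
For all $H,H'\in\HS$, the set $H\sd H'$ is a union of cells.

We first show that a cell can be moved on its own from one side to the other, while two vertices independent from it stay in place.

\begin{lemma}\label{lem:flip}
Let $w$ be independent from $x$ and from $y$, and let $C$ be the cell of $w$.
For every $H\in\HS$, there exists $H'\in\HS$ that agrees with $H$ on $x$ and $y$ and satisfies $H'\sd C\in\HS$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of the members of $\HS$ that agree with $H$ on $x$ and $y$.
Let $\gamma\in\{0,1\}$.
By independence, there are $H_x,H_y\in\HS$ with $H_x(x)=H(x)$, $H_y(y)=H(y)$ and $H_x(w)=H_y(w)=\gamma$.
By Corollary \ref{cor:majority}, $\maj(H,H_x,H_y)$ is a member of $\cF$, and it gives $w$ the value $\gamma$.

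We can thus choose $H',H''\in\cF$ such that $w\in H'\sd H''$ and $H'\sd H''$ is as small as possible.
Then $C\subseteq H'\sd H''$.
Suppose that $H'\sd H''$ contains a vertex $v\notin C$.
Since $v$ is free and not equivalent to $w$, some $L\in\HS$ agrees with $H'$ on exactly one of $v$ and $w$.
Exchanging $H'$ and $H''$ if needed, we have $L(v)=H'(v)$ and $L(w)=H''(w)$.
Now $M=\maj(H',H'',L)$ belongs to $\cF$, and $H'\sd M$ is a subset of $H'\sd H''$ that contains $w$ but not $v$.
This contradicts minimality.
Hence $H''=H'\sd C$.
\end{proof}

Lemma \ref{lem:flip} holds for the solutions of any 2-CNF formula.
The next lemma does not, and it requires the triangle condition once more.

\begin{lemma}\label{lem:nested}
If $x$ and $y$ are nested, then no vertex is independent from both $x$ and $y$.
\end{lemma}

\begin{proof}
Suppose that $w$ is independent from both, and let $C$ be its cell.

We first reduce to the case where $x$ and $y$ share a clause of $\Phi_0$.
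Recall from Theorem \ref{thm:formula} that $\HS$ is the set of solutions of $\Phi$.
As $x$ and $y$ are nested, there are literals $\lambda$ on $x$ and $\mu$ on $y$ such that no solution makes both $\lambda$ and $\neg\mu$ true.
Each of $\lambda$ and $\neg\mu$ is true in some solution, so Lemma \ref{lem:2sat}(2) gives a path $\lambda=\lambda_0,\dots,\lambda_k=\mu$ in the implication digraph.
Fix a value for $w$.
By independence, some solution with this value makes $\lambda$ true, and hence makes every $\lambda_i$ true.
Another one makes $\mu$ false, and hence makes every $\lambda_i$ false.
So the variable of each $\lambda_i$ is free and independent from $w$.
Since $x$ and $y$ are not equivalent, two consecutive variables of the path are not equivalent.
They share a clause, so they are nested, and this clause is not an equality clause.
We rename them $x$ and $y$.

By definition of $\Phi_0$, there is now a vertex $s\in A\cup B$ such that $s,x,y$ form, in some order, a geodesic triple $(u,r,v)$.
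None of these three vertices lies in $C$.
The value of $s$ is constant on $\HS$, and exactly one of the four pairs of values for $x,y$ violates the triple.
As $x$ and $y$ are nested, the three other pairs occur.
Thus there are $H_1,H_2,H_3\in\HS$ with
\begin{align*}
H_1(u)&=H_1(r)=H_1(v),\\
H_2(u)&\neq H_2(r)=H_2(v),\\
H_3(u)&=H_3(r)\neq H_3(v).
\end{align*}
By Lemma \ref{lem:flip}, we may assume that $H_i\sd C\in\HS$ for $i=1,2,3$.
Both half-spaces $H_1$ and $H_1\sd C$ take the value $H_1(u)$ at $u$ and $v$, and hence on all of $I(u,v)$.
Therefore,
\begin{equation}\label{eq:miss}
C\cap I(u,v)=\emptyset.
\end{equation}

Let $P$ be a shortest $uv$-path through $r$.
By \eqref{eq:miss}, $H_i$ and $H_i\sd C$ agree on $P$ for each $i$.
The half-space $H_2$ cuts an edge $u'z$ of the part of $P$ between $u$ and $r$, where $u'$ is the end closer to $u$.
One of $H_2$ and $H_2\sd C$, say $L$, satisfies $L(w)=L(u')\neq L(z)$.
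The other, say $L'$, satisfies $L'(w)=L'(z)\neq L'(u')$.
Hence $z\notin I(w,u')$ and $u'\notin I(w,z)$, which means that $d(w,u')=d(w,z)$.
The triangle condition gives a common neighbor $w'$ of $u'$ and $z$ in $I(w,u')\cap I(w,z)$.
We have $L(w')=L(w)$ and $L'(w')=L'(w)$.
Thus $w'\in L\sd L'=C$.

Finally, $H_3(z)\neq H_3(v)$ because $z\in I(u,r)$.
As $w'\in C$, one of the half-spaces $H_3$ and $H_3\sd C$ puts $w'$ and $v$ on one side and $z$ on the other.
Hence $z\notin I(w',v)$, and so
\[
d(w',v)\leq d(z,v)=d(u',v)-1.
\]
Since $w'$ is adjacent to $u'$, we get $w'\in I(u',v)\subseteq I(u,v)$.
This contradicts \eqref{eq:miss}.
\end{proof}

By Lemma \ref{lem:nested}, two distinct cells that are independent from a common cell are independent from each other.
In other words:

\begin{corollary}\label{cor:blocks}
The cells can be partitioned into classes, called \emph{blocks}, such that two distinct cells are independent if and only if they belong to the same block.
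\end{corollary}

\subsection{From blocks to cubes}

We now encode half-spaces as down-sets of an order, as is classical for families closed under majority \cite{BC93}.
Fix $H_0\in\HS$.
For $H\in\HS$, let $\cD(H)$ be the set of cells included in $H\sd H_0$.
This set determines $H$, and every cell belongs to some $\cD(H)$.
For cells $C$ and $C'$, write $C\preceq C'$ if every set $\cD(H)$ that contains $C'$ also contains $C$.
Since distinct cells are not equivalent, $\preceq$ is a partial order.
Each $\cD(H)$ is a down-set of this order.
As $\cD(H_0)=\emptyset$, the definition of independence can be rephrased as follows.

\begin{observation}\label{obs:independent}
Two cells are independent if and only if they are incomparable and some $\cD(H)$ contains both.
\end{observation}

\begin{lemma}\label{lem:below}
All the cells of a block $\cK$ have the same set $\cD_{\cK}$ of strictly smaller cells.
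\end{lemma}

\begin{proof}
Let $C,C'\in\cK$ be distinct and let $C''\prec C$.
We prove that $C''\prec C'$.
The cell $C''$ is comparable to $C$, so $C''\notin\cK$, and $C''$ is not independent from $C'$.
Some $\cD(H)$ contains $C$ and $C'$, and hence also $C''$.
By Observation \ref{obs:independent}, $C''$ and $C'$ are comparable.
Since $C'\preceq C''$ would give $C'\prec C$, we have $C''\prec C'$.
\end{proof}

\begin{lemma}\label{lem:downsets}
The sets $\cD(H)$ with $H\in\HS\setminus\{H_0\}$ are exactly the sets $\cD_{\cK}\cup\cS$, where $\cK$ is a block and $\emptyset\neq\cS\subseteq\cK$.
Distinct choices of $(\cK,\cS)$ give distinct sets.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:below}, $\cD_{\cK}\cup\cS$ is the down-set whose set of maximal elements is $\cS$.
This proves the last claim.
If $H\in\HS\setminus\{H_0\}$, the maximal elements of $\cD(H)$ are pairwise independent by Observation \ref{obs:independent}.
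They lie in one block, so $\cD(H)$ has the required form.

Conversely, let $\cD=\cD_{\cK}\cup\cS$ and consider the candidate $H=H_0\sd\bigcup\cD$.
As $\Phi$ is a 2-CNF formula, it suffices to show that, on any two vertices, $H$ agrees with some member of $\HS$.
On the vertices that are not free, it agrees with all of them.
So let $C,C'$ be two cells, possibly equal.
We look for $H'\in\HS$ such that $\cD(H')$ and $\cD$ agree on $C$ and $C'$.
\begin{enumerate}[(1)]
\item If $C,C'\notin\cD$, take $H'=H_0$.
\item If exactly one of them is in $\cD$, say $C$, then $C'\not\preceq C$ because $\cD$ is a down-set.
The definition of $\preceq$ provides $H'$.
\item If $C,C'\in\cD$, each of them is below or equal to a member of $\cS$.
These two members are equal or independent, so some $\cD(H')$ contains both, and therefore contains $C$ and $C'$.
\end{enumerate}
Hence $H\in\HS$ and $\cD(H)=\cD$.
\end{proof}

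\begin{theorem}\label{thm:linked-cubes}
Let $G$ satisfy the triangle condition and let $(A,B)$ be linked and saturated.
Then $\HS(A,B)$ is a disjoint union of at most $|\comp{A\cup B}|+1$ cubes, whose bases and directions can be computed in time $O(n^3)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:formula}, in time $O(n^3)$ we either find that $\HS(A,B)$ is empty or obtain $H_0$.
Let $\cK=\{C_1,\dots,C_k\}$ be a block.
Group its non-empty subsets according to their least index $i$.
By Lemma \ref{lem:downsets}, the half-spaces arising from group $i$ form the cube with base $H_0\sd(C_i\cup\bigcup\cD_{\cK})$ and directions $C_{i+1},\dots,C_k$.
We obtain one cube per cell, and these cubes partition $\HS(A,B)\setminus\{H_0\}$.
We add the cube $\{H_0\}$.

The cells, the blocks and the order $\preceq$ depend only on $H_0$ and on the pairs of values taken by pairs of variables of $\Phi$.
Lemma \ref{lem:2sat} computes these in time $O(n^3)$.
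\end{proof}

\subsection{Counting and optimization}

We close the section with the consequences announced in the introduction.
The \emph{weight} of a set of vertices is the sum of the weights of its elements.
The \emph{VC-dimension} of the half-spaces of $G$ is the largest size of a set $X\subseteq V$ every subset of which is of the form $X\cap H$ for a half-space $H$.

\begin{corollary}\label{cor:algorithms}
Let $G$ satisfy the triangle condition, let $A,B\subseteq V$ be possibly empty, and let the vertices carry integer weights of arbitrary signs.
\begin{enumerate}[(1)]
\item With $O(n^4)$ arithmetic operations, one can compute $|\HS(A,B)|$ and, if it is non-zero, find a member of $\HS(A,B)$ of minimum weight.
\item After a preprocessing in time $O(n^4)$, the members of $\HS(A,B)$ can be listed with delay $O(n)$.
\item If the half-spaces of $G$ have VC-dimension $\delta$, then their number is at most $(n^2-n+2)\,2^{\delta}$.
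\end{enumerate}
\end{corollary}

\begin{proof}
Compute the cubes of Theorem \ref{thm:cubes}.
A member of a cube is given by one binary choice per direction.
As directions are disjoint, the conditions $A\subseteq H$ and $B\subseteq\comp{H}$ constrain each choice separately.
Hence the intersection of a cube with $\HS(A,B)$ is empty or is a cube, and it can be found in time $O(n)$.
A cube with $k$ directions has $2^k$ members, which can be listed with delay $O(n)$.
Its lightest member is found by making the cheaper choice for each direction.
This gives items (1) and (2).
For item (3), picking one vertex in each of the $k$ directions of a cube shows that $k\leq\delta$.
\end{proof}

To minimize the empirical risk on a labeled sample, give each vertex the number of its negative occurrences minus the number of its positive occurrences as weight.
The number of errors of $H$ is then its weight plus a constant.
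Item (1) also makes the halving algorithm of online learning \cite{Lit88} run in polynomial time per round.
By item (3), this algorithm makes at most $\delta+2\log_2 n$ mistakes when $n\geq2$ and the labels are given by a half-space.

\section{Conclusion}
\label{sec:conclusion}

The triangle condition alone makes separation, counting and linear optimization tractable for geodesic half-spaces.
It is natural to ask how far this hypothesis is from the limit of tractability.
Since it forbids isometric odd cycles other than triangles, one may hope that excluding odd holes would do as well.
We end by showing that this holds for a classical subclass of perfect graphs, but fails for perfect graphs in general.

A graph is a \emph{Meyniel graph} if each of its odd cycles of length at least $5$ has at least two chords.
These graphs are perfect \cite{Mey76}.
They include chordal graphs and parity graphs, and they need not be meshed.

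\begin{proposition}\label{prop:meyniel}
Connected Meyniel graphs satisfy the triangle condition.
Hence Theorems \ref{thm:separation} and \ref{thm:cubes} apply to them.
\end{proposition}

\begin{proof}
All holes of a Meyniel graph are even.
We first recall the proof of a known property.
Let $Z$ be a hole, and let $r\notin Z$ be adjacent to two consecutive vertices of $Z$ but not to all of $Z$.
Then $r$ has exactly three neighbors on $Z$, and they are consecutive.
Indeed, the neighbors of $r$ divide $Z$ into paths.
None has odd length at least $3$, as it would form with $r$ an odd cycle of length at least $5$ having at most one chord.
So one of these paths is an edge $pq$ followed by a path $Q$ of even length from $q$ to some vertex $s$.
We have $s\neq p$ since $Z$ is even.
The cycle formed by $r$, $p$ and $Q$ is odd, has length at least $5$, and its only possible chords are $rq$ and $ps$.
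Hence $ps$ is an edge, and the neighbors of $r$ on $Z$ are $s,p,q$.

Now fix a vertex $v$, and call \emph{level} the distance to $v$.
Suppose that the triangle condition fails for $v$ and an edge $xy$ at level $k$, with $k$ minimum.
The vertices of level less than $k$ induce a connected graph, in which $x$ and $y$ both have neighbors but no common neighbor.
Thus $xy$ lies on a hole whose other vertices have level less than $k$.
Choose such a hole $Z$ with the least sum of levels.

The hole $Z$ is even, and an even number of its edges join different levels.
So $Z$ has an edge $ef\neq xy$ with both ends at the same level $j<k$.
By minimality of $k$, the vertices $e,f$ have a common neighbor $r$ at level $j-1$.
This vertex is not on $Z$, which contains no triangle, and it is not adjacent to $x$.
Its neighbors on $Z$ are therefore three consecutive vertices, and the middle one is $e$ or $f$.
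Replacing this middle vertex by $r$ contradicts the choice of $Z$.
\end{proof}

For hardness we use $2$-coloring of $3$-uniform hypergraphs, which is $\NP$-complete \cite{Lov73} and which serves in \cite{ENV24} for abstract convexity spaces.

\begin{theorem}\label{thm:hardness}
Geodesic half-space separation is $\NP$-complete on perfect graphs of diameter at most $3$, even if $A=\{a\}$ and $B=\{b\}$ for an edge $ab$.
\end{theorem}

\begin{proof}
Membership in $\NP$ is clear.
Consider a $3$-uniform hypergraph with vertex set $U$.
We start from a clique $K=\{a,b\}\cup\{u,\bar u: u\in U\}$.
Let $T$ consist of the triples $(u,a,\bar u)$ and $(u,b,\bar u)$ for $u\in U$, together with one triple $(u,\bar w,v)$ for each hyperedge $\{u,v,w\}$.
For each $\tau=(x,z,y)\in T$, we add a new path $P_\tau=x_\tau,z_\tau,z'_\tau,y_\tau$ and the edges $xx_\tau$, $zz_\tau$, $zz'_\tau$ and $yy_\tau$.
Let $G$ be the resulting graph.
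For $v\notin K$, let $\pi(v)$ be the unique neighbor of $v$ in $K$, and put $\pi(v)=v$ for $v\in K$.
Every vertex of $K$ is within distance $2$ of all vertices, and $G$ has diameter at most $3$.

We check that $G$ is perfect.
The graph induced by $\{x,y,z\}$ and $P_\tau$ has the proper $3$-coloring with classes $\{x,z_\tau,y_\tau\}$, $\{y,x_\tau,z'_\tau\}$ and $\{z\}$.
Its only holes are two $4$-cycles through $z$ and the $6$-cycle avoiding $z$.
Its triangle-free induced subgraphs are thus bipartite, and so it is perfect.
The graph $G$ is obtained by gluing these graphs to $K$ along cliques, which preserves perfection.

We claim that $\HS(\{a\},\{b\})$ consists of the sets $\pi^{-1}(X)$, where $X\subseteq K$ contains $a$, avoids $b$, and satisfies
\begin{equation}\label{eq:gadget}
X(x)=X(y)\ \text{ implies }\ X(z)=X(x),\qquad\text{for all }(x,z,y)\in T.
\end{equation}
Let $H\in\HS(\{a\},\{b\})$.
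For every vertex $v$ we have $\pi(v)\in I(v,a)\cap I(v,b)$, and so $H(v)=H(\pi(v))$.
Each $P_\tau$ is a shortest path, since its ends are non-adjacent and have no common neighbor.
Hence $X=H\cap K$ satisfies \eqref{eq:gadget}.

Conversely, let $X$ be as in the claim and put $H=\pi^{-1}(X)$.
By \eqref{eq:gadget}, $H$ is constant on each path $P_\tau$ whose ends have the same value.
It is thus enough to show that $\pi$ maps each inner vertex $r$ of any other shortest $st$-path to $\pi(s)$ or $\pi(t)$.
\begin{enumerate}[(1)]
\item Suppose that the path is $s,r,t$.
If $r\in K$, then one of $s,t$ is outside $K$ and has image $r$.
If $r\notin K$ and one of $s,t$ is in $K$, then this end is $\pi(r)$.
Otherwise, the path lies in some $P_\tau$, so $r$ is one of $z_\tau,z'_\tau$ and the other one is an end.
\item Suppose that the path is $s,r,r',t$, the case of $r'$ being symmetric.
Then $s,t\notin K$.
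If $r\in K$, then $r=\pi(s)$.
Otherwise $r'\in K$, since the path is not a $P_\tau$, and $\pi(r)=r'=\pi(t)$.
\end{enumerate}
This proves the claim.

For the triples $(u,a,\bar u)$ and $(u,b,\bar u)$, condition \eqref{eq:gadget} amounts to $X(u)\neq X(\bar u)$.
For a triple $(u,\bar w,v)$, it then says that $X(u),X(v),X(w)$ are not all equal.
Hence $\{a\}$ and $\{b\}$ can be separated if and only if the hypergraph is $2$-colorable.
\end{proof}

The graphs built in this reduction contain holes of length $6$, which leaves the following case undecided.

\begin{problem}
Determine the complexity of geodesic half-space separation in graphs with no hole of length at least $5$, and in particular in weakly chordal graphs.
\end{problem}

\end{document}
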